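\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\newcommand{\myparagraph}[1]{\par\smallskip\noindent{\bf #1:~}}
\newcommand{\alg}[1]{\mbox{\sf #1}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newtheorem{obs}{Observation}

\begin{document}
\title{Representative Families: Beyond the Separator Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $\cS$ be a family of $t$ weighted sets of size $p$ in a uniform matroid of rank $k=p+q$. Shachnai and Zehavi, and independently Fomin et al., used separators to trade the size of a representative family for $\cS$ against the time needed to find it. We prove that separators cannot bring this time below the order of $t(1-t^{-1/p})^{-q}$. We then give a deterministic algorithm that is exponentially faster than this limit whenever $p$, $q$ and $\log t$ are $\Theta(k)$ and $t\geq\binom kp$. It returns fewer than $2\sqrt k\binom kp$ sets. For all $p$ and $q$, it runs in time $t\binom kp^{0.604}2^{o(k)}$, whereas for separators the exponent of $\binom kp$ tends to $1$ as $q/p\to0$. The algorithm lets a separator fail on a few elements, and repairs these failures in bulk by matrix multiplication.
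\end{abstract}

\section{Introduction}

Representative families allow an algorithm to discard most of its partial solutions before it knows how they will be completed. They go back to Monien \cite{monien}, and Marx \cite{marx} brought their matroid version into parameterized complexity.

Consider the uniform matroid $U_{n,k}$ on a universe $E$, and a family $\cS$ of $t$ subsets of $E$ of size $p$. Put $q=k-p$ and $K=\binom kp$. A subfamily $\widehat\cS\subseteq\cS$ {\em represents} $\cS$ if every set of at most $q$ elements that avoids a member of $\cS$ also avoids a member of $\widehat\cS$. By a theorem of Bollob\'as \cite{bollobas}, $K$ sets always suffice, and $K$ sets may be necessary. We study how quickly a subfamily of about this size can be found.

\subsection{Prior Work}

Fomin et al.~\cite{flps} find $K$ representatives by linear algebra, spending about $K^{\omega-1}$ operations per input set. Here $\omega$ is the matrix multiplication exponent. Faster algorithms use a {\em separator}. This is a family $\cF\subseteq2^E$, together with a subfamily $\chi(X)$ of supersets of $X$ for every $p$-set $X$, such that every $q$-set disjoint from $X$ avoids some member of $\chi(X)$. One sends each $X\in\cS$ to the members of $\chi(X)$, and keeps the best set received by each $F\in\cF$.

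The main theorem of Shachnai and Zehavi \cite[Theorem 1]{sz}, obtained independently in \cite{flps}, is the following tradeoff. For $c\geq1$ and $x=p/(ck)$, one can compute a representative family of
\begin{equation}\label{eq:sz}
\text{size } x^{-p}(1-x)^{-q}2^{o(k)}\log n \quad\text{in time}\quad t(1-x)^{-q}2^{o(k)}\log n+O(t\log t).
\end{equation}
The factor $\log n$ in the size is removed in \cite{flps}. Size close to $K$ requires $c=1$, and then each input set costs $(k/q)^q$.

Later work concentrated on the families that arise in dynamic programming \cite{zehavi,tsur}. Nederlof \cite{nederlof} maintains such families implicitly, in time $2^{k+o(k)}\log n$ per operation. His data structure does not speed up the reduction of an arbitrary given family. He leaves open whether that task can be done in near-linear time \cite[Question 1]{nederlof}.

\subsection{Our Results}

We give a new tradeoff (Theorem~\ref{thm:main}) in which the parameters affect only the running time. The output always has fewer than $2\sqrt k\,K$ sets. The tradeoff contains (\ref{eq:sz}) as a special case. To measure what it adds, we identify the limit of the separator method,
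\[
\Gamma=t\,(1-t^{-1/p})^{-q}.
\]
We prove the following. The algorithms are deterministic and allow arbitrary weights.
\begin{itemize}
\item Every separator costs $\Omega(\Gamma)$. Every fixed network of weight comparisons that shrinks the input substantially costs $\Omega(\Gamma/k^2)$, even if it is designed for the given family (Theorem~\ref{thm:limit}).
\item If $p$, $q$ and $\log t$ are $\Theta(k)$ and $t\geq K$, our algorithm runs in time $2^{-\Omega(k)}\Gamma$ (Theorem~\ref{thm:beat}). This needs only the classical bound $\omega<2.38$.
\item For all $p$, $q$ and $t$, it runs in time $tK^{0.604}2^{o(k)}$ (Corollary~\ref{cor:uniform}). In contrast, at $t=K$ both (\ref{eq:sz}) and $\Gamma$ approach $K^2$ as $q/p\to0$.
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Method & $p=q$ & $p=10^6q$ & $p/q\to\infty$\\ \hline\hline
Shachnai and Zehavi \cite{sz}, Fomin et al.~\cite{flps} & $0.5$ & $0.932\ldots$ & $1$\\ \hline
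Limit for all separators (Theorem~\ref{thm:limit}) & $0.2075\ldots$ & $0.750\ldots$ & $1$\\ \hline
{\bf This paper} & $\bf 0.2068^{\dagger}$ & $\bf 0.604$ & $\bf 0.604$\\ \hline
\end{tabular}\smallskip
\caption{The exponent $a$ in the time $K^a2^{o(k)}$ per input set, for $t=K2^{o(k)}$. The entry marked $\dagger$ is for unweighted families and output size $K2^{o(k)}$.}
\label{tab:results}
\end{table}

As Table~\ref{tab:results} shows, the gain over $\Gamma$ is large when $q$ is much smaller than $p$. For $p=q$ it is numerically small, and smaller still with weights. We do not reach time $t\,2^{o(k)}$. Theorem~\ref{thm:limit} rules this out for two methods, but the question remains open for general algorithms.

\myparagraph{Technical Contribution} A separator must find a superset of $X$ that misses $Y$ entirely. We ask only for a superset, called a {\em cell}, that contains at most $j$ elements of $Y$. For $j$ a small multiple of $p$, this raises the success probability by a factor of roughly $(p/j)^j$. Inside the cell, we must still separate $X$ from these $j$ elements. For one set this costs roughly $(p/j)^j$ again, so nothing is gained. For all the sets in a cell together, however, it is a Boolean matrix product, and the cost per set drops to a power of $(p/j)^j$ smaller than $1$. The cells must be enlarged so that each holds enough sets. We show that, for every ratio $p/q$, this enlargement costs less than the product saves.

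Several ingredients come from earlier work. We split the universe into blocks as in \cite{nss,flps,nederlof}, and merge table entries one block at a time, in the spirit of \cite{nederlof,ywl}. Passing to a superset and solving the remaining disjointness problem is an idea of H{\aa}stad and Wigderson \cite{hw}, also used by Ye \cite{ye}. Filters that tolerate violations appear in \cite{ak}. Matrix products are applied to domination problems in \cite{eg}, and we find first witnesses as in \cite{ckl}. Our last step is the random partition proof of Bollob\'as's bound (see \cite{flps}), applied to a balanced family as in \cite{lsz}. The lower bound for networks adapts a standard argument for OR-circuits \cite{js}.

\myparagraph{Organization} Section~\ref{sec:prelim} fixes notation and states the known results we use. Section~\ref{sec:main} proves the tradeoff, and Section~\ref{sec:param} chooses its parameters. Section~\ref{sec:limit} proves the lower bounds.

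\section{Preliminaries}\label{sec:prelim}

We use the weighted notion of representation.

\begin{definition}
Let $\cS$ be a family of $p$-subsets of $E$, and let $w:\cS\to\mathbb R$. A subfamily $\widehat\cS\subseteq\cS$ {\em max (min) represents} $\cS$ in $U_{n,k}$ if the following holds. For every $X\in\cS$ and $Y\subseteq E\setminus X$ with $|Y|\leq k-p$, some $\widehat X\in\widehat\cS$ is disjoint from $Y$ and satisfies $w(\widehat X)\geq w(X)$ $(w(\widehat X)\leq w(X))$.
\end{definition}

\begin{obs}[\cite{flps}]\label{obs:trans}
Max (min) representation is transitive. It is also preserved when the same sets are added to both families.
\end{obs}

\myparagraph{Notation} Throughout, $t=|\cS|$, $q=k-p$ and $K=\binom kp$. We assume $p,q\geq1$, since otherwise one best set represents $\cS$. The symbol $\Lambda$ stands for a factor $2^{O(k^{3/4}\log k)}$, whose constant may differ between occurrences. Comparing two elements or two weights takes unit time. For $a\geq1$ and $0\leq i\leq a$, with $0^0=1$, we have \cite[Chapter 10, Lemma 7]{ms}
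\begin{equation}\label{eq:binom}
\binom ai\leq\frac{a^a}{i^i(a-i)^{a-i}}\leq\sqrt{2a}\binom ai .
\end{equation}

\myparagraph{Matrix Multiplication} Let $\omega(1,s,1)$ be the exponent, in characteristic zero, of multiplying an $m\times\lceil m^s\rceil$ matrix by an $\lceil m^s\rceil\times m$ matrix. For every constant $\mu>\omega(1,s,1)$, a Boolean product of this shape takes deterministic time $O(m^\mu)$. For $s=1$, one can find a witness for every nonzero entry within the same bound \cite{an}. Classically, $\omega=\omega(1,1,1)<2.38$ \cite{cw}. Recent preprints show that $\omega\leq9/4$ \cite{openai} and, more generally (see \cite{uznanski} and \cite[Theorem 1.2]{abz}), that
\begin{equation}\label{eq:rect}
\omega(1,s,1)\leq1+s+\frac1{4s}\qquad\text{for all } s\geq1 .
\end{equation}
We use (\ref{eq:rect}) only for Corollary~\ref{cor:uniform} and the numbers in Table~\ref{tab:results}.

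\section{A Tradeoff with Collisions}\label{sec:main}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
Fix constants $s>0$ and $\mu>\omega(1,s,1)$. Suppose we are given $U_{n,k}$, a family $\cS$ of $t$ sets of size $p$, a function $w:\cS\to\mathbb R$, an integer $0\leq j\leq q$, and a number $x\in[\frac1k,1-\frac1k]$. Put
\[
B=\binom{p+j}{j},\qquad \pi=\binom qj x^j(1-x)^{q-j}.
\]
A family of fewer than $2\sqrt k\,K$ sets that max (min) represents $\cS$ can be found deterministically in time
\begin{equation}\label{eq:time}
\frac{t\,B^{(\mu-s)/2}+x^{-p}B^{1+s/2}}{\pi}\cdot\Lambda .
\end{equation}
If $w$ is constant and $s=1$, then $B^{1+s/2}$ can be replaced by $B^{\mu/2}$, with an output of size $K\Lambda$.
\end{theorem}

For $j=0$, the time is $(t+x^{-p})(1-x)^{-q}\Lambda$. The size bound in (\ref{eq:sz}) says nothing unless $t\geq x^{-p}$, so this case already gives (\ref{eq:sz}), with a smaller output. (If $x<1/k$, use $1/k$ instead.) The new effect comes from $j>0$.

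The proof has three parts. First, we split the universe into blocks. Next, we construct three small families of subsets of a block. Finally, we use these families to distribute the sets among cells, process each cell by matrix products, and merge the results.

\myparagraph{Initial Reductions} If $t\leq K$, we return $\cS$. We may also assume $t\leq2k^{3k}$. Indeed, a longer input can be read in batches of $k^{3k}$ sets, each reduced together with the previous output, using $j=0$ and $x=1/k$. This is correct by Observation~\ref{obs:trans}, and takes time $t\Lambda$, which is within (\ref{eq:time}). Rounding $x$ to a multiple of $k^{-2}$ changes (\ref{eq:time}) by a constant factor, so we assume that $x$ is such a multiple.

Replace $E$ by $\bigcup\cS$ together with $q$ new elements, and number its members. Then $|E|\leq3k^{3k+1}$. The new elements serve as padding, so it suffices to consider sets $Y\subseteq E$ of size exactly $q$. Sort $\cS$ from best to worst weight, breaking ties arbitrarily. All of this takes time $tk^{O(1)}$. It remains to keep, for every $q$-set $Y$, the {\em first} member of $\cS$ disjoint from $Y$, if there is one.

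\myparagraph{Some Definitions} Let $b\geq2$ be the least power of two with $b\geq k^{1/4}$, and put
\[
d=\lceil3\sqrt k\,\rceil,\qquad p'=\lceil p/b\rceil+d,\qquad q'=\lceil q/b\rceil+d,\qquad j'=\lceil j/b\rceil .
\]
Both $bd$ and $p'+q'$ are $O(k^{3/4})$. Given a map $h:E\to\{1,\ldots,b\}\times U$ and $Z\subseteq E$, let $Z_i=\{u\in U:(i,u)\in h(Z)\}$. We say that $h$ {\em balances} $Z$ if it is injective on $Z$, and $|Z_i|$ differs from $|Z|/b$ by at most $d$ for every $i$.

\begin{lemma}\label{lem:split}
There are a set $U$ of size $k^{O(1)}$ and a family $\cG$ of $k^{O(1)}$ maps $E\to\{1,\ldots,b\}\times U$, each computable in time $k^{O(1)}$, with the following property. For every $p$-set $X$ and $q$-set $Y$ that are disjoint, at least $7/8$ of the maps are injective on $X\cup Y$ and balance both $X$ and $Y$.
\end{lemma}

\begin{proof}
Let $P$ be the least power of two with $P\geq100k^3$. Identify the field $\mathbb F_P$ with $\{1,\ldots,b\}\times U$, where $|U|=P/b$. Since $P^k\geq|E|$, we can view the elements $e\in E$ as distinct polynomials of degree less than $k$ over $\mathbb F_P$. Let $\cG$ consist of the maps $e\mapsto\alpha e(\xi)+\beta$, one for each $(\xi,\alpha,\beta)\in\mathbb F_P^3$.

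Choose the triple uniformly. Two of the values $e(\xi)$ with $e\in X\cup Y$ coincide with probability at most $\binom k2k/P\leq1/200$. Fix $\xi$ for which they are distinct. Their images are then uniform and pairwise independent, and they are distinct unless $\alpha=0$. The number of elements of $X$ sent to a given block has mean $p/b$ and variance at most $p/b$, and similarly for $Y$. By Chebyshev's inequality, one of these $2b$ counts deviates by more than $d$ with probability at most $k/d^2\leq1/9$. Finally, $1/200+1/P+1/9<1/8$.\qed
\end{proof}

Families of subsets of $U$ are taken with multiplicities, and copies of a set count as different table indices.

\begin{lemma}\label{lem:sample}
Let $R\subseteq U$ contain each element independently with probability $\rho$, a fraction with denominator $k^{O(1)}$. Suppose we are given $N\leq\Lambda$ events, each determined by $R\cap Z$ for a given set $Z$ of size at most $p'+q'$, and each of probability at least $\eta$, where $1/\eta\leq\Lambda$. In time $\Lambda$ we can construct a family of at most $k^{O(1)}/\eta$ subsets of $U$ in which the relative frequency of every event is within a factor $1\pm\frac1{8b}$ of its probability.
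\end{lemma}

\begin{proof}
Draw $L=\lceil3(8b)^2\eta^{-1}\ln(4N)\rceil$ independent copies of $R$. By the Chernoff bound, the expected number of events with a wrong frequency is at most $1/2$. Fix the $L|U|$ coin flips one at a time, never increasing the conditional expectation of this number. At each stage, the number of copies satisfying a given event is the sum of a known integer, a Bernoulli variable for the current copy, and an independent binomial variable for the remaining copies. Hence the conditional expectation can be computed exactly in time polynomial in $N$, $L$, $k$ and $2^{p'+q'}$. When all the coins are fixed, no event has a wrong frequency.\qed
\end{proof}

\begin{lemma}\label{lem:families}
Put $z=p/k$. In time $\Lambda$ we can construct families $\cC,\cH,\cF$ of subsets of $U$ with
\[
|\cC|^b\leq\Lambda x^{-p}/\pi,\qquad |\cH|^b\leq\Lambda B,\qquad |\cF|^b\leq\Lambda K,
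\]
such that the following hold for all disjoint $X',Y'\subseteq U$ with $|X'|\leq p'$ and $|Y'|\leq q'$.
\begin{enumerate}
\item[(a)] Some $C\in\cC$ satisfies $X'\subseteq C$ and $|C\cap Y'|\leq j'$.
\item[(b)] If $|Y'|\leq j'$, then some $H\in\cH$ contains $X'$ and avoids $Y'$.
\item[(c)] At least $(1-\frac1{8b})z^{|X'|}(1-z)^{|Y'|}|\cF|$ members of $\cF$ contain $X'$ and avoid $Y'$.
\end{enumerate}
Moreover, if $h$ balances a $p$-set $X$, then at most $\Lambda/\pi$ tuples $(C_1,\ldots,C_b)\in\cC^b$ satisfy $X_i\subseteq C_i$ for all $i$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:sample} three times. There are at most $\Lambda$ pairs $(X',Y')$.

Write $f(a,i)=\binom aix^i(1-x)^{a-i}$, so that $\pi=f(q,j)$, and put $\pi'=f(q',j')$. Both $f(a+1,i)$ and $f(a+1,i+1)$ are at least $f(a,i)/k$. Since $bj'\geq j$, $b(q'-j')\geq q-j$ and $bq'-q=O(bd)$, we get $f(bq',bj')\geq\pi/\Lambda$. By (\ref{eq:binom}), $f(bq',bj')\leq(2q')^{b/2}(\pi')^b$. Therefore
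\begin{equation}\label{eq:pi}
(\pi')^{-b}\leq\Lambda/\pi .
\end{equation}

For $\cC$, take $\rho=x$. Use the events ``$X'\subseteq R$'' and ``$X'\subseteq R$ and $|R\cap Y'|\leq j'$''. All have probability at least $\eta=x^{p'}\pi'$. This gives (a), and the bound on $|\cC|^b$ follows from (\ref{eq:pi}) and $x^{-bp'}\leq\Lambda x^{-p}$. If $h$ balances $X$, then $|X_i|\geq p'-2d-1$. So $X_i$ lies in at most $2x^{|X_i|}|\cC|\leq k^{O(d)}/\pi'$ members of $\cC$. Multiplying over $i$ and using (\ref{eq:pi}) proves the last claim of the lemma.

For $\cH$, take $\rho=p'/(p'+j')$ and the events ``$X'\subseteq R$ and $R\cap Y'=\emptyset$'' with $|Y'|\leq j'$. Here $\eta=\rho^{p'}(1-\rho)^{j'}$. By (\ref{eq:binom}),
\[
|\cH|^b\leq k^{O(b)}\binom{p'+j'}{j'}^b\leq k^{O(b)}\binom{bp'+bj'}{bj'}\leq\Lambda B .
\]
The last step holds because $bp'$ and $bj'$ exceed $p$ and $j$ by $O(bd)$, and each unit increase multiplies the binomial coefficient by $O(k)$.

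For $\cF$, take $\rho=z$ and the events ``$X'\subseteq R$ and $R\cap Y'=\emptyset$'' for all pairs. Here $\eta=z^{p'}(1-z)^{q'}$. As $z,1-z\geq1/k$, we obtain $|\cF|^b\leq\Lambda z^{-p}(1-z)^{-q}\leq\Lambda K$, again by (\ref{eq:binom}).\qed
\end{proof}

\myparagraph{The Algorithm} Algorithm \alg{CellAlg} (see the pseudocode) treats each $h\in\cG$ separately. A {\em cell} is a tuple ${\bf C}\in\cC^b$, and $\cS_{\bf C}$ lists the balanced sets that fit into it. The algorithm fills tables $\mathrm M_0,\ldots,\mathrm M_b$, where $\mathrm M_i$ is indexed by $\cF^i\times(\cC\times\cH)^{b-i}$. An entry is either empty or holds one member of $\cS$. Among all the sets {\em offered} to an entry, it keeps the first in the order of $\cS$. Table $\mathrm M_0$ is computed by matrix products. Each later table replaces one coordinate of the index by a member of $\cF$.

\begin{algorithm}[!ht]
\caption{\alg{CellAlg}$(\cS,k,j,x)$}
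\begin{algorithmic}[1]
\STATE construct $\cG,\cC,\cH,\cF$, and give every $X\in\cS$ the score $0$.
\FORALL{$h\in\cG$}
\STATE\label{st:lists} for each ${\bf C}\in\cC^b$, let $\cS_{\bf C}$ be the sorted list of those $X\in\cS$ that $h$ balances and that satisfy $X_i\subseteq C_i$ for all $i$.
\STATE\label{st:product} for each ${\bf C}\in\cC^b$ and ${\bf H}\in\cH^b$, let $\mathrm M_0[(C_1,H_1),\ldots,(C_b,H_b)]$ be the first $X\in\cS_{\bf C}$ with $X_i\subseteq H_i$ for all $i$, if there is one.
\FOR{$i=1,\ldots,b$}
\STATE\label{st:merge} for each nonempty entry $X=\mathrm M_{i-1}[F_1,\ldots,F_{i-1},e_i,\ldots,e_b]$ and each $F\in\cF$ with $X_i\subseteq F$, offer $X$ to $\mathrm M_i[F_1,\ldots,F_{i-1},F,e_{i+1},\ldots,e_b]$.
\ENDFOR
\STATE for each nonempty entry of $\mathrm M_b$, add $1$ to the score of the set it holds.
\ENDFOR
\STATE return the sets of score at least $\theta=\frac{49}{64}z^p(1-z)^q|\cG||\cF|^b$.
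\end{algorithmic}
\end{algorithm}

\myparagraph{Correctness and Running Time} Define the {\em label} of an index coordinate to be $F$ if the coordinate is $F\in\cF$, and $C\cap H$ if it is a pair $(C,H)$. By Steps \ref{st:product} and \ref{st:merge}, whenever $X$ is a candidate for an entry, each $X_i$ is contained in the $i$th label of that entry. Say that an entry {\em avoids} $Y$ if its $i$th label is disjoint from $Y_i$ for all $i$. A candidate $X$ for such an entry satisfies $h(X)\cap h(Y)=\emptyset$. Thus:

\begin{obs}\label{obs:avoid}
Every candidate for an entry that avoids $Y$ is disjoint from $Y$.
\end{obs}

\begin{lemma}\label{lem:correct}
\alg{CellAlg} returns fewer than $2\sqrt k\,K$ sets, and they max (min) represent $\cS$.
\end{lemma}

\begin{proof}
The scores sum to at most $|\cG||\cF|^b$. By (\ref{eq:binom}), the number of sets returned is therefore at most $\frac{64}{49}z^{-p}(1-z)^{-q}\leq\frac{64}{49}\sqrt{2k}\,K<2\sqrt k\,K$.

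Let $Y$ be a $q$-set, and let $X$ be the first member of $\cS$ disjoint from $Y$. Take $h\in\cG$ that is injective on $X\cup Y$ and balances both sets. For each $i$, the sets $X_i$ and $Y_i$ are disjoint and have sizes at most $p'$ and $q'$. By Lemma~\ref{lem:families}(a), there is $C_i\in\cC$ with $X_i\subseteq C_i$ and $|C_i\cap Y_i|\leq j'$. By part (b), there is $H_i\in\cH$ that contains $X_i$ and avoids $C_i\cap Y_i$. Put $e_i=(C_i,H_i)$. The entry $\mathrm M_0[e_1,\ldots,e_b]$ avoids $Y$, and $X$ is a candidate for it. By Observation~\ref{obs:avoid} and the choice of $X$, this entry holds $X$.

Now take any $F_1,\ldots,F_b\in\cF$ with $X_i\subseteq F_i\subseteq U\setminus Y_i$ for all $i$. By induction on $i$, the entry $\mathrm M_i[F_1,\ldots,F_i,e_{i+1},\ldots,e_b]$ holds $X$. Indeed, it avoids $Y$, and it is offered $X$ by the corresponding entry of $\mathrm M_{i-1}$. By Lemma~\ref{lem:families}(c), the number of such tuples is at least
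\[
\prod_{i=1}^b\Bigl(1-\frac1{8b}\Bigr)z^{|X_i|}(1-z)^{|Y_i|}|\cF|\geq\frac78z^p(1-z)^q|\cF|^b .
\]
By Lemma~\ref{lem:split}, this applies to at least $\frac78|\cG|$ maps $h$. So the score of $X$ is at least $\theta$, and $X$ is returned.\qed
\end{proof}

\begin{lemma}\label{lem:time}
\alg{CellAlg} can be implemented within the time bound (\ref{eq:time}).
\end{lemma}

\begin{proof}
Since $|\cG|=k^{O(1)}$, it suffices to consider one map $h$. For Step~\ref{st:lists}, go through the balanced sets $X$ in order. Scan $\cC$ to list the supersets of each $X_i$, and append $X$ to $\cS_{\bf C}$ for every $\bf C$ in the product of these lists. By Lemma~\ref{lem:families},
\begin{equation}\label{eq:load}
\sum_{\bf C}|\cS_{\bf C}|\leq\Lambda t/\pi\qquad\text{and}\qquad|\cC|^b\leq\Lambda x^{-p}/\pi ,
\end{equation}
so this step takes time $\Lambda(t+x^{-p})/\pi$.

For Step~\ref{st:product}, put $m=|\cH|^{b/2}\leq\Lambda\sqrt B$. Cut each list $\cS_{\bf C}$ into consecutive chunks of $\lceil m^s\rceil$ sets, the last of which may be shorter. For a chunk, form two Boolean matrices. The first has a row for each $(H_1,\ldots,H_{b/2})$ and a column for each $X$ in the chunk, and records whether $X_i\subseteq H_i$ for all $i\leq b/2$. The second has a row for each $X$ and a column for each $(H_{b/2+1},\ldots,H_b)$, and records whether $X_i\subseteq H_i$ for all $i>b/2$. Their product shows, for every ${\bf H}\in\cH^b$, whether the chunk contains a candidate.

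Building and multiplying the matrices takes time $k^{O(1)}\min\{m^\mu,m^{2+s}\}$. For each of the $m^2$ tuples $\bf H$, we record the first chunk that contains a candidate, and then scan that chunk alone. There are at most $|\cS_{\bf C}|/m^s+1$ chunks, so the cell costs
\[
k^{O(1)}\bigl(|\cS_{\bf C}|\,m^{\mu-s}+m^{2+s}\bigr).
\]
Summing over the cells by (\ref{eq:load}) gives (\ref{eq:time}).

Finally, every table has at most $\max\{(|\cC||\cH|)^b,|\cF|^b\}\leq\Lambda(x^{-p}B/\pi+K)$ entries. Step~\ref{st:merge} spends time $k^{O(1)}|\cF|\leq\Lambda$ on each. As $K<t$, this is also within (\ref{eq:time}).\qed
\end{proof}

\myparagraph{Unweighted Families} Let $w$ be constant and $s=1$. In Step~\ref{st:product} we now store any candidate, found as a witness of the matrix product \cite{an}. No scan is needed, and a cell costs $k^{O(1)}(|\cS_{\bf C}|m^{\mu-1}+m^\mu)$. This gives the claimed time. We return all sets of positive score, of which there are at most $|\cG||\cF|^b\leq K\Lambda$.

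To see that they represent $\cS$, choose $Y$, $X$ and $h$ as in Lemma~\ref{lem:correct}. As shown there, $\mathrm M_0$ has a nonempty entry that avoids $Y$. Suppose that $\mathrm M_{i-1}$ has such an entry, and that it holds $W$. Then $W_i\cap Y_i=\emptyset$ and $|W_i|\leq p'$. By Lemma~\ref{lem:families}(c), some $F\in\cF$ contains $W_i$ and avoids $Y_i$. Hence $\mathrm M_i$ also has a nonempty entry that avoids $Y$. For $i=b$, Observation~\ref{obs:avoid} yields a returned set disjoint from $Y$. Together with Lemmas \ref{lem:correct} and \ref{lem:time}, this proves Theorem~\ref{thm:main}.\qed

\section{Choosing the Parameters}\label{sec:param}

We first take $j$ as large as possible.

\begin{corollary}\label{cor:uniform}
For all $p$, $q$ and $t$, a family of fewer than $2\sqrt k\,K$ sets that max (min) represents $\cS$ can be found deterministically in time $tK^{0.604}\Lambda$.
\end{corollary}

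\begin{proof}
Assume $t>K$. Take $j=q$ and $x=1-1/k$. Then $B=K$, $\pi\geq1/4$ and $x^{-p}\leq4$. By (\ref{eq:rect}), for all constants $s\geq1$ and $\epsilon>0$, the time is
\[
\bigl(tK^{\frac12+\frac1{8s}+\epsilon}+K^{1+\frac s2}\bigr)\Lambda .
\]
For $s=(1+\sqrt2)/2$ we have $\frac12+\frac1{8s}=\frac s2<0.6036$.\qed
\end{proof}

Taking larger $s$ shows that the exponent of $K$ tends to $1/2$ as $\log t/\log K$ grows. With $s=1$ and only the bound $\omega<2.38$, the corollary holds with exponent $0.69$.

At the other extreme, $j=0$ and $x=t^{-1/p}$ give time $\Gamma\Lambda$ for $K\leq t\leq k^p$. We now show that a small positive $j$ does better. The next lemma will bound the cost of enlarging the cells.

\begin{lemma}\label{lem:rate}
The number $x_*=(p^pq^q/k^k)^{1/p}$ satisfies $\displaystyle\frac{qx_*}{p(1-x_*)}\leq\frac1e$.
\end{lemma}

\begin{proof}
Put $\kappa=p/q$. Then $x_*=\kappa(1+\kappa)^{-1-1/\kappa}$, and the left side equals $1/((1+\kappa)^{1+1/\kappa}-\kappa)$. So we need
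\[
\phi(\kappa)=(1+\kappa)\ln(1+\kappa)-\kappa\ln(e+\kappa)\geq0 .
\]
We have $\phi(0)=0$. With $u=\kappa/(e+\kappa)$, the derivative is $\phi'(\kappa)=\ln(1+(e-1)u)-u$. This is concave in $u$ and vanishes at $u=0$ and $u=1$. Hence it is nonnegative.\qed
\end{proof}

\begin{theorem}\label{thm:beat}
For every $\delta>0$ there is $\gamma>0$ such that the following holds. If $p,q\geq\delta k$ and $K\leq t\leq2^{k/\delta}$, then a family of fewer than $2\sqrt k\,K$ sets that max (min) represents $\cS$ can be found deterministically in time $O(2^{-\gamma k}\Gamma)$.
\end{theorem}

\begin{proof}
We may assume that $k$ is large. Constants in $O(\cdot)$ depend only on $\delta$. Put $x_0=t^{-1/p}$ and $r=qx_0/(p(1-x_0))$. Since $(k/p)^p\leq K\leq t\leq2^{k/\delta}$, we have $2^{-1/\delta^2}\leq x_0\leq1-\delta$. By (\ref{eq:binom}), $x_0\leq(2k)^{1/(2p)}x_*$. Lemma~\ref{lem:rate} therefore gives $r\leq1/e+o(1)\leq0.37$.

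Apply Theorem~\ref{thm:main} with $s=1$, $\mu=2.38$, $j=\lceil\epsilon p\rceil$ and $x=x_0B^{0.81/p}$, where $\epsilon>0$ is a small constant. Both terms in the numerator of (\ref{eq:time}) equal $tB^{0.69}$. Put $\lambda=\ln(p/j)$. From $(p/j)^j\leq B\leq(2ep/j)^j$, we get
\[
\ln B=j\lambda+O(j).
\]
For small $\epsilon$, it follows that $j\leq q$ and $x_0\leq x\leq1-\delta/2$, so the parameters are admissible. It also follows that $(p^{-1}\ln B)^2=O(j/p)$. Expanding to first order, we obtain $x-x_0=0.81\,x_0\,p^{-1}\ln B+O(j/p)$, and then
\[
q\ln\frac{1-x_0}{1-x}=0.81\,r\ln B+O(j).
\]
Moreover, $\binom qjx^j\geq(qx_0/j)^j\geq e^{j\lambda-O(j)}$ and $(1-x)^{q-j}\geq(1-x)^q$. Combining these estimates,
\[
\ln\frac{tB^{0.69}/\pi}{\Gamma}\leq(0.69+0.81r-1)\,j\lambda+O(j)\leq-0.01\,j\lambda+O(j).
\]
Fix $\epsilon$ so small that the right side is at most $-j$. The running time is then at most $e^{-\epsilon\delta k}\Lambda\Gamma$, and $\Lambda=2^{o(k)}$.\qed
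\end{proof}

The marked entry of Table~\ref{tab:results} comes from the unweighted part of Theorem~\ref{thm:main}. Take $p=q$, $t=2^{k+o(k)}$, $j=\lceil0.005p\rceil$, $x=0.254$, and $\mu$ close to $9/4$. For large $p$ we have $\ln B<0.03151p$ and $\ln(1/\pi)<0.26694p$. Both terms of the running time are then $O(t\,e^{0.28665p})$, which is $O(t\,2^{0.2068k})$.

\section{The Limit of Separators}\label{sec:limit}

We consider two ways of organizing a computation. The first is a separator, chosen before $\cS$ is read. Storing $\cF$ and distributing $t$ sets costs $|\cF|+t\Delta$, where $\Delta=\max_X|\chi(X)|$.

The second is a {\em comparison network} for $\cS$. This is a directed acyclic graph whose sources are the members of $\cS$. Every other node, called a gate, has two inputs and holds the lighter of their two sets. Some nodes are outputs. The network is {\em correct} if, for every injective weight function, the sets held by the outputs min represent $\cS$. It may depend on $\cS$ in any way, but not on the weights. The algorithms behind (\ref{eq:sz}) correspond to networks with one output for each $F\in\cF$.

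\begin{theorem}\label{thm:limit}
Let $n=k^2$ and $K\leq t\leq k^p$.
\begin{enumerate}
\item[(i)] Every separator for $U_{n,k}$ and $p$ satisfies $|\cF|+t\Delta\geq\frac34\Gamma$.
\item[(ii)] There is a family $\cS$ of $t$ sets of size $p$ for which every correct comparison network with at most $t/(2k^2)$ outputs has at least $3\Gamma/(16k^2)$ gates.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $x_0=t^{-1/p}$, and note that $x_0\leq p/k$. A uniform $q$-set avoids a given $p$-set with probability at least $1-pq/n\geq3/4$. A set of size $yn$ contains at most a fraction $y^p$ of all $p$-sets, and avoids at most a fraction $(1-y)^q$ of all $q$-sets.

(i) Choose a $p$-set $X$ and a $q$-set $Y$ independently and uniformly. With probability at least $3/4$, some $F\in\chi(X)$ avoids $Y$. The function $y^p(1-y)^q$ increases on $[0,p/k]$. So the sets $F$ of size at most $x_0n$ account for probability at most $|\cF|x_0^p(1-x_0)^q$. The larger sets account for at most $\Delta(1-x_0)^q$. Thus $3/4\leq(|\cF|/t+\Delta)(1-x_0)^q$.

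(ii) Choose $\cS$ uniformly among the families of $t$ distinct $p$-sets. This is possible as $t\leq k^p\leq\binom np$. A fixed set of size at most $x_0n$ contains at most a fraction $1/t$ of the $p$-sets. Hence it contains $n$ members of $\cS$ with probability at most $\binom tnt^{-n}\leq1/n!$. Since $2^n<n!$, we can fix $\cS$ in which every $n$ members have a union of size greater than $x_0n$.

For a node $v$, let $\cS_v$ be the family of sources from which $v$ is reachable. The node holds the lightest member of $\cS_v$. Call $v$ {\em small} if $|\cS_v|<n$. At most $t/2$ members of $\cS$ reach a small output.

Let $X$ be any other member, and let $Y$ be a $q$-set disjoint from $X$. Make the sets that meet $Y$ the lightest, followed by $X$, followed by the rest. By correctness, some output $v$ holds $X$, and so every member of $\cS_v$ avoids $Y$. This output is not small. Charge the pair $(X,Y)$ to the first node $u$ that is not small on a path from $X$ to $v$.

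The node $u$ is a gate, and $X$ reaches one of its small inputs. This leaves fewer than $2n$ choices of $X$ for a given $u$. Also, $Y$ avoids $\bigcup\cS_u$, which leaves at most $(1-x_0)^q\binom nq$ choices of $Y$. At least $\frac t2\cdot\frac34\binom nq$ pairs are charged. Therefore the network has at least $3t(1-x_0)^{-q}/(16n)$ gates.\qed
\end{proof}

For large $k$, the range of Theorem~\ref{thm:limit} contains that of Theorem~\ref{thm:beat}. Throughout the latter range, \alg{CellAlg} is thus exponentially faster, in the worst case, than every separator and every such network.

\end{document}
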